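\documentclass[10pt]{amsart}
\usepackage[left=1in,right=1in,top=.9in,bottom=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bellman's problem for centrally symmetric forests]
{Bellman's lost-in-a-forest problem for centrally symmetric forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
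We prove that every centrally symmetric convex forest has a convex shortest
escape path.  Sorting the tangent directions of any path gives a convex arc
of the same length which is at least as likely to leave every such forest.
In particular, a centrally symmetric convex body that covers all convex unit
arcs covers all unit arcs.  Mirror symmetry permits no comparable reduction:
for each \(n\) there is a mirror-symmetric convex forest with no shortest
escape path made of \(n\) convex arcs.

The reduction yields exact solutions for whole families.  The major axis is
a shortest escape path for an ellipse exactly when the axis ratio is at most
\(1+2/\sqrt3\); from there to at least \(5/2\), two sides of an equilateral
triangle are optimal.  We also solve every stadium and every parallelogram
with angles between \(60^\circ\) and \(120^\circ\).  For the strip we find
the path of each given length that is most likely to escape.  This
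determines the least expected escape time to within \(1.3\%\).
\end{abstract}

\subjclass[2020]{Primary 52A40; Secondary 52C15, 49Q10, 60D05}
\keywords{Escape path, worm problem, convex rearrangement, support function,
calibration}

\maketitle

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=2.5,line cap=round,line join=round]
  \draw[gray,dashed] (0,0)--(1.9,0);
  \draw[blue!45!black,thick] (0,0)--(.6,.35)--(.95,-.25)--(1.4,.35)--(1.9,0);
  \draw[orange!85!black,very thick]
    (0,0)--(.45,.6)--(1.05,.95)--(1.55,.6)--(1.9,0);
  \node at (1.15,-.2) {\(\gamma\)};
  \node at (1.47,.83) {\(\gamma^*\)};
  \begin{scope}[shift={(3.7,.35)}]
    \draw[blue!45!black,thick,fill=blue!3] (0,0) ellipse (1.2 and .5);
    \draw[orange!85!black,very thick] (-.5458,-.4453)--(0,.5)--(.5458,-.4453);
  \end{scope}
\end{tikzpicture}
\caption{A path and its convex rearrangement (left), and a shortest escape
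path for the ellipse of axis ratio \(2.4\) (right).}
\label{fig:main}
\end{figure}

\section{Introduction}

A hiker has a map of a forest but knows neither her position nor her
heading.  Bellman asked how she should walk to get out \cite{bellman}.  Here
a \emph{forest} is a compact convex set \(K\subset\R^2\) with nonempty
interior, and a \emph{placement} is a rotation followed by a translation.  A
rectifiable path is an \emph{escape path} if none of its placements lies in
\(\inte K\).  We write \(\E(K)\) for the least length of an escape path.

The question has two other standard readings, in which position and heading
are uniformly random \cite{finchwetzel}.  Bellman proposed minimizing the
expected escape time.  Croft, Falconer and Guy proposed maximizing the
probability \(p_K(\gamma)\) that a path \(\gamma\) of prescribed length
reaches the boundary \cite[p.~40]{cfg}.

The value of \(\E\) has been found one type of forest at a time.  For the
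strip of width \(1\) it is the length \(\zeta=2.27829\ldots\) of Zalgaller's
caliper \cite{zalgaller}.  It is the diameter for \emph{fat} forests, those
containing a \(60^\circ\) rhombus of the same diameter
\cite{gerrietspoole,finchwetzel}; an ellipse is fat when its axis ratio is at
most \(\sqrt3\).  Rectangles \cite{finchwetzel}, some sectors
\cite{panraksawichiramala} and some isosceles triangles
\cite{coultonmovshovich,movshovich} are also known.  Temerev and Doria
recently solved the golden gnomon \cite{temerevdoria}, and Deng has reported
a solution for all isosceles triangles; see \cite{mathworld}.  The
expected-time problem is solved for balls \cite{treebywang}.  For the strip,
the best path known to us is that of Finch and Shonder \cite{finchshonder}.

The main obstacle to a lower bound is that a competitor can visit the
boundary of its convex hull in many orders.  In \cite{temerevdoria} the
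harmful orders are excluded by surgery and by estimates specific to one
triangle.  Our main theorem removes this obstacle for all centrally symmetric
forests at once.  A \emph{convex arc} is a segment, or a path which, followed
by its chord, runs once around the boundary of a convex body.

\begin{theorem}\label{thm:main}
For every rectifiable path \(\gamma\) there is a convex arc \(\gamma^*\) of
the same length such that, for every centrally symmetric forest \(K\),
\begin{enumerate}
\item if \(\gamma\) is an escape path for \(K\), so is \(\gamma^*\);
\item \(p_K(\gamma^*)\ge p_K(\gamma)\).
\end{enumerate}
Consequently \(\E(K)\) is attained by a convex arc, and so is the maximum of
\(p_K\) over paths of any given length.
\end{theorem}

\begin{corollary}[symmetric worm covers]\label{cor:worm}
A centrally symmetric compact convex set which contains a congruent copy of
every convex unit arc contains a congruent copy of every unit arc.
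\end{corollary}

Gerriets and Poole had hoped that convex covers could be tested on
three-segment arcs, but no fixed number of segments suffices \cite{pww}.
Without central symmetry, no fixed number of convex pieces suffices either.

\begin{theorem}\label{thm:many}
For every \(n\) there is a forest with an axis of symmetry, none of whose
shortest escape paths is a concatenation of \(n\) convex arcs.
\end{theorem}

Theorem~\ref{thm:main} brings several classical families within reach.

\begin{theorem}\label{thm:exact}
In each part, normalize the forest \(K\) to have minimal width \(1\).
\begin{enumerate}
\item Let \(K\) be an ellipse with major axis \(D\).  Then \(\E(K)=D\) if and
only if \(D\le D_*=1+2/\sqrt3\).  For \(D_*\le D\le5/2\),
\[
 \E(K)=\frac{4\sqrt3\,D^2}{3D^2+1},
\]
and two sides of an equilateral triangle attain this value.
\item Let \(K\) be a parallelogram with side ratio \(W\ge1\) and angle
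\(\theta\le\pi/2\).  If \(\theta\ge\pi/3\), then \(\E(K)=\min\{\zeta,F\}\),
where
\[
 F=\begin{cases}
 \sqrt{1+2W\cos\theta+W^2}\,/\sin\theta,&W\cos\theta+\cos2\theta\le0,\\
 W+2\cos\theta,&W\cos\theta+\cos2\theta>0 .
 \end{cases}
\]
These are the lengths of the long diagonal and of a two-segment hook.
If \(\theta\le\pi/3\) and \(W\ge\zeta-1\), then \(\E(K)=\zeta\).
\item Let \(K\) be a stadium, the convex hull of two equal disks, of
diameter \(D\).  Then \(\E(K)=\min\{\zeta,D\}\).
\end{enumerate}
\end{theorem}

For the strip we solve the Croft--Falconer--Guy problem completely.  The
starting point is then uniformly distributed across the strip.

\begin{theorem}\label{thm:strip}
The largest probability that a path of length \(L\le\zeta\) reaches the
boundary of the strip of width \(1\) is \(1-\rho(L)/\pi\), where
\[
 \rho(L)=\begin{cases}
 \pi-2L,&0\le L\le1,\\
 2\arcsin(1/L)-2L+2\sqrt{L^2-1},&1\le L\le2/\sqrt3,\\
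 2\pi/3-L,&2/\sqrt3\le L\le L_1,\\
 2\delta+2\tan\psi-\sec\alpha,&L_1\le L\le\zeta .
 \end{cases}
\]
Here \(L_1=2/\sqrt3+2\arccos(1/\sqrt3)-\pi/3=2.018\ldots\), and
\((\alpha,\psi,\delta)\) are the parameters of a caliper of length \(L\),
defined in \eqref{eq:caliper} and \eqref{eq:caliper-data}.  Moreover, every
unit-speed path has expected escape time at least
\[
 \frac{2\pi}9+\frac{\ln3}{2\pi}=0.87298\ldots .
\]
\end{theorem}

For comparison, the path in \cite{finchshonder} has expected time
\(0.88355\ldots\).

Sorting the edges of a curve by direction is a classical device in
isoperimetric problems, where it is used to increase area; see for example
\cite{pach,bbmp}.  What we add is its effect on containment in symmetric
bodies.  The summation by parts and the unit-disk calibrations below are
modelled on the ledger of \cite{temerevdoria}.

Sections~\ref{sec:curve} and~\ref{sec:support} prove Theorem~\ref{thm:main}.
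Section~\ref{sec:ellipse} treats ellipses, and Section~\ref{sec:width} treats
the strip, parallelograms and stadiums.  The appendices contain the proof of
Theorem~\ref{thm:many} and the construction of the caliper parameters.

\section{The rearranged curve}\label{sec:curve}

Put \(u_\theta=(\cos\theta,\sin\theta)\).  For a compact set or path \(X\),
write \(h_X(v)=\max_{x\in X}x\cdot v\).  Paths have unit speed.  The
\emph{loop} of a path is the closed curve obtained by returning along its
chord.

Given \(\gamma\colon[0,L]\to\R^2\), choose coordinates with \(\gamma(0)=0\)
and \(\gamma(L)=(c,0)\), \(c\ge0\).  Write \(\gamma'=u_\theta\) almost
everywhere, with \(\theta(t)\in(-\pi,\pi]\).  Let \(\theta^*\) be the
nonincreasing rearrangement of \(\theta\) on \([0,L]\), and define
\begin{equation}\label{eq:rearrangement}
 \gamma^*(t)=\int_0^t u_{\theta^*(r)}\,dr .
\end{equation}
For a polygonal path this sorts the edges by direction, as in
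Figure~\ref{fig:main}.

\begin{lemma}[convex rearrangement]\label{lem:rearrangement}
The paths \(\gamma\) and \(\gamma^*\) have the same length and endpoints, and
the unit tangents of their loops have the same distribution.  Along the loop
of \(\gamma^*\) the tangent angle is nonincreasing and stays in
\([-\pi,\pi]\).  Either \(\gamma^*\) is a convex arc or it lies in a line.
\end{lemma}

\begin{proof}
The functions \(\theta\) and \(\theta^*\) are equimeasurable, and the
returning chord can be assigned the angle \(-\pi\).  This gives the first two
assertions.  The last is the standard fact that a closed curve whose tangent
turns monotonically through one revolution is convex, unless it is a segment
traversed twice.
\end{proof}

Call a convex arc \emph{upright} if its orthogonal projection to the line of
its chord is the chord itself.  The next reduction is familiar from the
theory of drapeable arcs \cite{mww}.

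\begin{lemma}[upright replacement]\label{lem:upright}
Let a convex arc lie in \(y\ge0\), with its endpoints on \(y=0\).  It is
contained in the convex hull of an upright convex arc of no greater length,
whose chord is the projection of the given arc to \(y=0\).
\end{lemma}

\begin{proof}
Traverse the arc clockwise.  Let \(P\) be its highest leftmost point and
\(Q\) its highest rightmost point.  Replace the part before \(P\) and the
part after \(Q\) by the perpendiculars from \(P\) and \(Q\) to the axis.
Neither replacement adds length, and the discarded parts lie in the new hull.
\end{proof}

\section{The support inequality and the convexity theorem}\label{sec:support}

The hull of \(\gamma^*\) need not contain a congruent copy of \(\gamma\).
The following weaker comparison is what we need.

\begin{lemma}[balanced triples]\label{lem:triples}
If \(v_1+v_2+v_3=0\), then
\[
 \sum_ih_\gamma(v_i)\le
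 \max\Bigl\{\sum_ih_{\gamma^*}(v_i),\ \sum_ih_{\gamma^*}(-v_i)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Choose \(x_i\) on \(\gamma\) with \(v_i\cdot x_i=h_\gamma(v_i)\), and relabel
so that \(x_1,x_2,x_3\) occur in this order.  Read indices modulo \(3\).  Put
\(q_1=-v_1\), \(q_2=v_3\) and \(q_3=0\), so that \(v_i=q_{i-1}-q_i\).  Let
\(Q=\{q_1,q_2,q_3\}\), and let \(T\) denote the unit tangent of a loop.

The points \(x_i\) cut the loop of \(\gamma\) into three arcs.  On the arc
from \(x_i\) to \(x_{i+1}\), use \(q_i\cdot T\le h_Q(T)\).  This gives
\begin{equation}\label{eq:loop}
 \sum_iv_i\cdot x_i=\sum_iq_i\cdot(x_{i+1}-x_i)
 \le\oint_\gamma h_Q(T)\,ds=\oint_{\gamma^*}h_Q(T)\,ds,
\end{equation}
where the last step is Lemma~\ref{lem:rearrangement}.

The normal fan of \(\conv Q\) partitions the circle of directions into three
intervals \(I_i\), possibly empty, with \(h_Q(u)=q_i\cdot u\) on \(I_i\).
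The tangent of the loop of \(\gamma^*\) turns monotonically through one
revolution.  That loop therefore splits into three arcs \(J_i\), possibly
single points, with \(T\in I_i\) almost everywhere on \(J_i\).

Three arcs have only two cyclic orders.  If the order is \(J_1,J_2,J_3\),
name the junctions so that \(J_i\) runs from \(y_i\) to \(y_{i+1}\).  The
last integral in \eqref{eq:loop} is then
\[
 \sum_iq_i\cdot(y_{i+1}-y_i)=\sum_iv_i\cdot y_i .
\]
In the opposite order, name them so that \(J_i\) runs from \(y_{i+1}\) to
\(y_i\).  The integral is then \(\sum_i(-v_i)\cdot y_i\).  In both cases
\(y_i\in\conv\gamma^*\), and the lemma follows.
\end{proof}

\begin{proposition}[containment]\label{prop:containment}
If a compact convex set \(K\) contains translates of both \(\gamma^*\) and
\(-\gamma^*\), it contains a translate of \(\gamma\).  In particular, a
centrally symmetric compact convex set which contains a translate of
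\(\gamma^*\) contains a translate of \(\gamma\).
\end{proposition}

\begin{proof}
Suppose not.  The compact convex sets \(K-x\), with \(x\) on \(\gamma\), have
no common point.  By Helly's theorem three of them, \(K-x_i\), have none.
Their product then misses the diagonal of \((\R^2)^3\), so some linear
functional vanishes on the diagonal and is negative on the product.  Thus
there are \(v_i\) with \(\sum_iv_i=0\) and
\[
 \sum_ih_K(v_i)<\sum_iv_i\cdot x_i\le\sum_ih_\gamma(v_i).
\]
The sum \(\sum_ih_X(v_i)\) is invariant under translation of \(X\).  Hence
both sums on the right of Lemma~\ref{lem:triples} are at most
\(\sum_ih_K(v_i)\), a contradiction.
\end{proof}

The intersection of two translates of a symmetric body is again symmetric.
This observation turns containment into a comparison of areas.

\begin{proposition}[area of the trapped positions]\label{prop:area}
For every centrally symmetric forest \(K\),
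\[
 \area\{x:x+\gamma^*\subset K\}\le\area\{x:x+\gamma\subset K\}.
\]
\end{proposition}

\begin{proof}
Assume \(K=-K\).  If symmetric polygons decrease to \(K\), the corresponding
sets of translations decrease to those in the statement.  We may therefore
take \(K\) to be a polygon, with outer unit normals \(n_j\) and side lengths
\(\ell_j\).  For \(r\ge0\) put
\[
 A(r)=\{x:x+\gamma\subset rK\}
     =\{x:x\cdot n_j\le rh_K(n_j)-h_\gamma(n_j)\text{ for all }j\},
\]
and define \(A^*(r)\) in the same way from \(\gamma^*\).  A vector \(v\) lies
in \(A(r)-A(r)\) exactly when a translate of \(\gamma\) lies in
\(rK\cap(rK+v)\).  This intersection is symmetric about \(v/2\), so
Proposition~\ref{prop:containment} gives
\begin{equation}\label{eq:difference}
 A^*(r)-A^*(r)\subset A(r)-A(r).
\end{equation}

The area of \(A(r)\) is continuous, nondecreasing and piecewise quadratic in
\(r\), and vanishes at \(r=0\).  Suppose \(A(r)\) has interior, and let
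\(\ell_j(r)\) be the length of its side with normal \(n_j\).  That side moves
with speed \(h_K(n_j)\).  By the symmetry of mixed area and by \(K=-K\), for
all but finitely many such \(r\),
\[
 \frac d{dr}\area A(r)=\sum_j\ell_j(r)h_K(n_j)
 =\sum_j\ell_jh_{A(r)}(n_j)
 =\frac12\sum_j\ell_jh_{A(r)-A(r)}(n_j).
\]
This is the classical formula for inner parallel bodies \cite{schneider}, and
it holds for \(A^*\) too.  By \eqref{eq:difference}, if \(A^*(r)\) has
interior then so does \(A(r)\), and the area of \(A(r)\) grows at least as
fast.  Where \(A^*(r)\) has no interior its area is zero.  Integration over
\(0\le r\le1\) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:worm}]
If the path \eqref{eq:rearrangement} lies in a line, replace it by a segment
of length \(L\) containing its image.  Both propositions remain true.

For \(K=-K\), a path has a translate in \(\inte K\) exactly when it has one
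in \(rK\) for some \(r<1\).  So Proposition~\ref{prop:containment}, applied
to all rotations of these bodies, gives (1).  Applied to congruent copies of
the cover, it gives the corollary.

At a fixed heading, the starting points from which \(\gamma\) fails to escape
form the interior of the convex set \(\{x:x+\gamma\subset K\}\).  Averaging
Proposition~\ref{prop:area} over the rotations of \(K\) gives (2).

Finally, the \(1\)-Lipschitz maps \([0,L]\to\R^2\) starting at \(0\) form a
compact set, and lying in \(\inte K\) is an open condition.  Escape paths
therefore form a closed subset, and \(p_K\) is upper semicontinuous by
Fatou's lemma.  Both optima are attained, and we rearrange an optimal path.
\end{proof}

\begin{corollary}[upright test]\label{cor:test}
If every upright convex arc of length \(L\) has a placement in the centrally
symmetric forest \(K\), then \(\E(K)\ge L\).
\end{corollary}

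\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:upright}, a shorter escape path
could be taken convex and upright.  Dilate it to length \(L\), place it in
\(K\), and shrink it back about an interior point of \(K\).  It now lies in
\(\inte K\), a contradiction.
\end{proof}

\section{The ellipse in three steps}\label{sec:ellipse}

Put
\[
 k=D^{-2},\qquad \sigma(x)=\sqrt{1-kx^2},\qquad
 f(x)=\sqrt{x^2+(1+\sigma(x))^2},\qquad s=\frac{2\sqrt3}{3+k}.
\]
The ellipse is \(K=\{|x|\le D/2,\ |y|\le\sigma(2x)/2\}\), and the formula in
Theorem~\ref{thm:exact}(1) is \(2s\).  Direct substitution gives
\(1+\sigma(s)=\sqrt3\,s\), so \(f(s)=2s\).  For \(D\ge1\), the difference
\(D-2s\) has the sign of \(D-D_*\).

The upper bound is the classical problem of the largest equilateral triangle
in an ellipse.

\begin{proposition}[attainment]\label{prop:attainment}
Two sides of an equilateral triangle of side \(s\) form an escape path for
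\(K\).
\end{proposition}

\begin{proof}
The map \((x,y)\mapsto(\sqrt k\,x,y)\) takes \(K\) to a disk of radius
\(1/2\).  Put \(a=(1+k)/2\) and \(b=(1-k)/2\).  The image of any placement of
the triangle has area \(\sqrt{3k}\,s^2/4\) and squared sides
\(s^2(a+b\cos(\omega+2\pi j/3))\), \(j=0,1,2\), for some \(\omega\).  Its
squared circumradius is
\[
 \frac{s^2}{3k}\Bigl(a^3-\frac34ab^2+\frac14b^3\cos3\omega\Bigr)
 \ge\frac{s^2}{3k}(a-b)\Bigl(a+\frac b2\Bigr)^2=\frac14 .
\]
If the image is not obtuse, its circumdisk is its smallest enclosing disk.
If it is obtuse, the square of its longest side exceeds
\(\frac32as^2=9(1+k)/(3+k)^2\ge1\).  In neither case does it lie in an open
disk of radius \(1/2\).
\end{proof}

\begin{lemma}[focal cap]\label{lem:cap}
Let \(0\le m\le D\) and \(1\le z\le1+\sigma(m)\).  Suppose \(|x|\le m/2\) and
\(y\ge(1-z)/2\).  If the distances from \((x,y)\) to the points
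\((\pm m/2,(1-z)/2)\) have sum at most \(\min\{D,\sqrt{m^2+z^2}\}\), then
\((x,y)\in K\).
\end{lemma}

\begin{proof}
The point lies in an ellipse centered at \((0,(1-z)/2)\) with horizontal and
vertical axes at most \(D\) and \(z\).  Hence
\[
 -\sigma(2x)\le-\sigma(m)\le1-z\le2y\le1-z+z\sigma(2x)\le\sigma(2x).
 \qedhere
\]
\end{proof}

In the next lemma and proposition assume \(D_*\le D\le5/2\).  Then
\begin{equation}\label{eq:boxes}
 0.16\le k<0.216,\qquad 1<s<1.1,\qquad 2s\le D .
\end{equation}

\begin{lemma}[shape of \(f\)]\label{lem:f}
The function \(f\) is increasing on \([0,2]\) and convex on \([0,4/3]\).
Moreover \(f(0)=2\), \(f'(s)\le(1-2k)/2\), and \(f\ge2s\) on \([s,D]\).
\end{lemma}

\begin{proof}
Differentiation gives
\[
 ff'=x\Bigl(1-k-\frac k\sigma\Bigr)\le(1-2k)x,\qquad
 ff''=1-k-\frac k{\sigma^3}-f'^2 .
\]
The bound on \(f'(s)\) follows.  On \([0,2]\) we have \(\sigma>0.36\), so
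\(k/\sigma<0.6<1-k\) and \(f\) increases.  On \([0,4/3]\) we have
\(\sigma^3>0.48\) and \(0\le f'\le0.68\cdot\frac23\), so
\(ff''>0.784-0.45-0.21>0\).  On \([2,D]\) we have \(f\ge\sqrt5>2s\).
\end{proof}

\begin{proposition}[covering]\label{prop:ellipse}
Every upright convex arc of length \(2s\) has a placement in \(K\).
\end{proposition}

\begin{proof}
Suppose that such an arc, with chord of length \(c\), has none.

\smallskip\noindent\emph{(i) Placing the chord horizontally.}
Put the endpoints at \((\pm c/2,-\sigma(c)/2)\), with the arc above them.
Some point \(M\) of the arc lies outside \(K\).  It divides the arc into two
\emph{legs}, of lengths \(\ell_1=s+t\) and \(\ell_2=s-t\) with \(t\ge0\).
Let \(m_i\) be the lengths of their chords, and put \(e_i=\ell_i-m_i\).

Lemma~\ref{lem:cap}, with \(z=1+\sigma(c)\), gives \(m_1+m_2>f(c)\).  Thus
\(f(c)<2s\), and Lemma~\ref{lem:f} shows that \(\Delta=s-c\) is positive and
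that
\begin{equation}\label{eq:slack}
 e_1+e_2<f(s)-f(c)\le\frac{1-2k}2\,\Delta,\qquad e_1+e_2<2s-2<0.2 .
\end{equation}
The rectangle \(|x|\le c/2\), \(|y|\le\sigma(c)/2\) lies in \(K\), so \(M\)
is more than \(\sigma(c)\) above the chord.  Each leg is therefore longer
than \(\sigma(s)\), and
\begin{equation}\label{eq:legs}
 \ell_i<2s-\sigma(s)=1+(2-\sqrt3)s<4/3 .
\end{equation}

\smallskip\noindent\emph{(ii) Placing a leg horizontally.}
Fix \(i\).  The loop consists of leg \(i\) and a remaining convex arc of
length \(\lambda_i=2s-\ell_i+c\).  Put \(\kappa=\sqrt{16/9+k^{-2}}\).  We
claim that
\begin{equation}\label{eq:leg-bound}
 \lambda_i>f(\ell_i)-\kappa e_i/\ell_i .
\end{equation}

Rotate so that the chord of the leg is horizontal, with the leg below it.
Apply Lemma~\ref{lem:upright} to the remaining arc.  The new chord \(A'B'\)
contains the old one.  Its length \(m\) is at most half the length of the
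loop, so \(m<1.65\).  Put
\[
 \ell=m+e_i\in[\ell_i,1.85),\qquad
 z=\max\Bigl\{1,\ 1+\sigma(\ell)-\frac{e_i}{k\ell}\Bigr\},
\]
and translate \(A',B'\) to \((\pm m/2,(1-z)/2)\).

We check that the leg now lies in \(K\).  The distances from any of its
points to \(A'\) and \(B'\) have sum at most \(\ell_i+m-m_i=\ell\).  So its
abscissa satisfies \(|x|\le\ell/2\), and its depth below \(A'B'\) is at most
\[
 d(x)=\sqrt{1-m^2/\ell^2}\,\sqrt{\ell^2/4-x^2}.
\]
If \(z=1\), this half-ellipse is concentric with \(K\).  Its axes are
\(\ell<D\) and \(\sqrt{\ell^2-m^2}\le\sqrt{2\ell e_i}<1\), so it lies in
\(K\).  If \(z>1\), the arithmetic--geometric mean inequality gives
\[
 d(x)\le k\Bigl(\frac{\ell^2}4-x^2\Bigr)+\frac{1-m^2/\ell^2}{4k}
 \le\frac{\sigma(2x)-\sigma(\ell)}2+\frac{e_i}{2k\ell}
 =\frac{\sigma(2x)}2+\frac{1-z}2 .
\]
The middle step uses \(\sigma(2x)^2-\sigma(\ell)^2=k(\ell^2-4x^2)\) and
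\(\sigma\le1\).  The ordinate therefore lies in \([-\sigma(2x)/2,0]\), and
again the leg lies in \(K\).

Since the whole arc has no placement in \(K\), the upright arc over \(A'B'\)
must leave \(K\).  Its length is at most \(\lambda_i\), so
Lemma~\ref{lem:cap} gives \(\lambda_i>\min\{D,\sqrt{m^2+z^2}\}\).  The
coordinates of \((m,z)\) and \((\ell,1+\sigma(\ell))\) differ by at most
\(e_i\) and \(e_i/(k\ell)\).  By Lemma~\ref{lem:f} and \eqref{eq:legs},
\[
 \sqrt{m^2+z^2}\ge f(\ell)-e_i\sqrt{1+(k\ell)^{-2}}
 \ge f(\ell_i)-\kappa e_i/\ell_i .
\]
This proves \eqref{eq:leg-bound} unless \(\lambda_i>D\).  Since
\(\lambda_1<2s\le D\), that can happen only for \(i=2\).  In that case
\(\lambda_2>2s\ge f(\ell_2)\), and \eqref{eq:leg-bound} holds as well.

\smallskip\noindent\emph{(iii) Adding the two leg bounds.}
Put \(\tau=f(s+t)-2s+t\ge0\).  Convexity on \([0,4/3]\) gives
\(f(s-t)-2s-t\ge-\tau\).  The two cases of \eqref{eq:leg-bound} thus imply
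\[
 \kappa e_1>(s+t)(\Delta+\tau),\qquad \kappa e_2>(s-t)(\Delta-\tau).
\]
Adding, \(\kappa(e_1+e_2)>2s\Delta+2t\tau\ge2s\Delta\).  Comparison with
\eqref{eq:slack} gives
\[
 (1-2k)(3+k)\,\kappa>8\sqrt3>13.8 .
\]
But \((1-2k)(3+k)\) and \(\kappa\) both decrease with \(k\).  By
\eqref{eq:boxes} the left side is at most
\(0.68\cdot3.16\cdot6.4<13.8\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
For \(D_*\le D\le5/2\), the two propositions and Corollary~\ref{cor:test}
give \(\E(K)=2s\).  This equals \(D\) when \(D=D_*\).  An ellipse with
\(D<D_*\) contains an ellipse of ratio \(D_*\) with the same major axis, so
\(\E(K)\ge D\); and a segment of length \(D\) escapes.  For every
\(D>D_*\), Proposition~\ref{prop:attainment} gives \(\E(K)\le2s<D\).
\end{proof}

\section{The width calibration}\label{sec:width}

Let \(\gamma\) have length \(L\) and run from \((0,0)\) to \((c,0)\), with
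\(c\ge0\).  Write \(w(\phi)=h_\gamma(u_\phi)+h_\gamma(-u_\phi)\) for its
width function.

\begin{lemma}[width formula]\label{lem:width}
For \(|\phi|\le\pi/2\),
\[
 w(\phi)\le\int_0^L(\gamma'\cdot u_\phi)_+\,dt,
\]
with equality if \(\gamma\) is a convex arc.
\end{lemma}

\begin{proof}
The range of \(\gamma\cdot u_\phi\) is at most the larger of its total rise
and its total fall.  The rise exceeds the fall by \(c\cos\phi\ge0\).  Around
a convex loop the total rise is exactly \(w(\phi)\), and the returning chord
contributes none of it.
\end{proof}

\subsection{The strip}

In the strip of width \(1\), the probability that \(\gamma\) fails to escape
is \(\rho(\gamma)/\pi\), where
\[
 \rho(\gamma)=\int_{-\pi/2}^{\pi/2}(1-w(\phi))_+\,d\phi .
\]
Let \(g\) be an even function on \([-\pi/2,\pi/2]\) with \(0\le g\le R\).
Define its \emph{ledger} by
\[
 S(x)=\int_{-\pi/2}^xg(\phi)\,u_\phi\,d\phi .
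\]

\begin{lemma}[strip calibration]\label{lem:calibration}
If \(|S|\le1\) on \([0,\pi/2]\), then every path of length \(L\) satisfies
\begin{equation}\label{eq:calibration}
 R\,\rho(\gamma)\ge\int g-L .
\end{equation}
Equality holds for a convex arc if \(g=R\) where \(w<1\), \(g=0\) where
\(w>1\), and \(S(\pi/2-|\theta|)=u_{-|\theta|}\) for every tangent angle
\(\theta\) of the arc.
\end{lemma}

\begin{proof}
For \(x\ge0\), the points \(S(-x)\) and \(S(x)\) have the same ordinate, and
their abscissas satisfy \(0\le S_1(-x)\le S_1(x)\).  So \(|S|\le1\)
everywhere.  For \(|\theta|\le\pi\), evenness gives
\[
 \int g(\phi)(u_\theta\cdot u_\phi)_+\,d\phi
 =u_{-|\theta|}\cdot S(\pi/2-|\theta|)\le1 .
\]
Lemma~\ref{lem:width} now gives \(\int gw\le L\).  Combine this with
\(R(1-w)_+\ge g(1-w)\).  Under the stated conditions every step is an
equality.
\end{proof}

We next construct the long extremal arcs.  Let \(\psi,\delta\ge0\), with
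\(0<\psi+\delta\le\pi/4\), and \(\alpha\in[0,\pi/6]\) satisfy
\begin{equation}\label{eq:caliper}
 2\cos\alpha=\frac{\cos\psi}{\sin(\psi+\delta)},\qquad
 2\sin\alpha=\sin\beta+\cos\beta\tan\frac\delta2,\qquad
 \text{where }\beta=\frac\pi2-\delta-2\psi .
\end{equation}
By Lemma~\ref{lem:parameters}, the solutions have \(\alpha\le\beta\) and form
a continuous family from \(\psi=0\) to \(\delta=0\).

Put \(A=(0,0)\), \(B=(\sec\alpha,0)\) and \(M=\sec\psi\,u_{\beta+\psi}\).
The first equation says that \(M\) lies above the midpoint of \(AB\).  From
\(M\) follow the tangent to the unit circle as far as \(u_\beta\), then the
circle to \(u_\alpha\), then the tangent to \(B\).  Together with its mirror
image, this forms an upright convex arc from \(A\) to \(B\), which we call a
\emph{caliper}.  Its width function is even, and
\[
 w(\phi)=\begin{cases}
 \sec\alpha\cos\phi,&0\le\phi\le\alpha,\\
 1,&\alpha\le\phi\le\beta,\\
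 \sec\psi\cos(\phi-\beta-\psi),&\beta\le\phi\le\pi/2 .
 \end{cases}
\]
Thus \(w<1\) exactly when \(|\phi|>\pi/2-\delta\).  Adding the lengths of the
pieces and integrating \(1-w\), we find
\begin{equation}\label{eq:caliper-data}
 L=2(\tan\alpha+\beta-\alpha+\tan\psi),\qquad
 \rho=2\delta+2\tan\psi-\sec\alpha .
\end{equation}
At \(\psi=0\) we have \(\alpha=\pi/6\), \(\cos\beta=1/\sqrt3\) and \(L=L_1\).
At \(\delta=0\) we have \(w\ge1\) everywhere, and the arc is Zalgaller's, of
length \(\zeta\).

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
For each \(L<\zeta\) we give a weight and an arc with equality in
\eqref{eq:calibration}.

\smallskip\noindent\emph{Segments.}
Let \(L\le2/\sqrt3\).  Put \(\omega=\arcsin\min\{1,1/L\}\ge\pi/3\) and
\(R=1/(2-2\cos\omega)\le1\).  Let \(g=R\) for \(|\phi|\ge\pi/2-\omega\), and
\(g=0\) elsewhere.  The ledger is constant on \([0,\pi/2-\omega]\), and
\[
 S(\pi/2-x)=(1-R)u_0+Ru_{-x}\qquad(0\le x\le\omega).
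\]
So \(|S|\le1\).  The segment, with \(w=L\cos\phi\), gives equality and the
first two formulas.

\smallskip\noindent\emph{Flattened calipers.}
The weight with \(\omega=\pi/3\) and \(R=1\) gives
\begin{equation}\label{eq:linear}
 \rho(\gamma)\ge2\pi/3-L
\end{equation}
for every path.  Compress the caliper with \(\psi=0\) vertically by any
factor in \([0,1]\).  Its chord is unchanged, so \(w\ge1\) for
\(|\phi|\le\pi/6\).  Its hull shrinks, so \(w\le1\) for \(|\phi|\ge\pi/6\).
Its tangent angles stay in \([-\pi/3,\pi/3]\).  Hence equality holds, and
these arcs have all lengths in \([2/\sqrt3,L_1]\).

\smallskip\noindent\emph{Calipers.}
By continuity, each \(L\in[L_1,\zeta)\) is the length of a caliper with
\(\delta>0\).  Put
\(R=\cos\beta/\sin\delta=\sin(\delta+2\psi)/\sin\delta\ge1\).  Let \(g=R\)
for \(|\phi|\ge\pi/2-\delta\), let \(g=1\) for \(\alpha\le|\phi|\le\beta\),
and let \(g=0\) elsewhere.  On \([0,\alpha]\) the second equation of
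\eqref{eq:caliper} gives
\[
 S=R(1-\cos\delta,-\sin\delta)
   +(\sin\beta-\sin\alpha,\cos\beta-\cos\alpha)
  =(\sin\alpha,-\cos\alpha).
\]
Therefore \(S(x)=u_{x-\pi/2}\) on \([\alpha,\beta]\), which is the tangent
condition of Lemma~\ref{lem:calibration}.  The ledger is constant on
\([\beta,\pi/2-\delta]\).  It then follows a circular arc of radius \(R\) and
angle \(\delta\) to \((2\sin\alpha,0)\), which lies in the unit disk.  A
minor arc of radius at least \(1\) with both ends in the unit disk stays in
that disk.  So \(|S|\le1\), and the caliper gives equality.

\smallskip\noindent\emph{Expected time.}
The expected escape time is the integral over \(L\) of the probability of not
having escaped by time \(L\).  Integrating the first two formulas gives
\[
 \int_0^{2/\sqrt3}\rho(L)\,dL=\frac{4\pi}{3\sqrt3}+\frac{\ln3}2-\frac23 .
\]
By \eqref{eq:linear}, larger \(L\) contribute at least
\(\frac12(2\pi/3-2/\sqrt3)^2\).  The sum is \(2\pi^2/9+\frac12\ln3\), and we
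divide by \(\pi\).
\end{proof}

In particular we recover Zalgaller's theorem: every path shorter than
\(\zeta\) has some width less than \(1\).  Also \(\E(K)\le\zeta\) for every
forest of minimal width \(1\).

\subsection{Parallelograms and stadiums}

\begin{lemma}[tall arcs]\label{lem:tall}
If a convex arc has \(w(\pi/2)\ge1\) and some width at least \(W\), then
\(L\ge1+\min\{W,7/5\}\).
\end{lemma}

\begin{proof}
We may assume \(W\le7/5\) and, after reflecting the arc, that
\(w(\phi)\ge W\) for some \(\phi\in[0,\pi/2]\).  Suppose \(j,a,b\in[0,1]\)
are such that \(ju_\phi+au_{\pi/2}\) and \(ju_\phi-bu_{\pi/2}\) lie in the
unit disk.  For every unit vector \(e\),
\[
 j(e\cdot u_\phi)_++a(e\cdot u_{\pi/2})_++b(e\cdot u_{-\pi/2})_+\le1 ,
\]
so Lemma~\ref{lem:width} gives \(L\ge jW+a+b\).

If \(\phi\ge\pi/6\), take \((j,a,b)=(1,0,1)\).  Otherwise take
\[
 j=\max\{\tfrac12,2\sin\phi\},\qquad r=\sqrt{1-j^2\cos^2\phi},\qquad
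 a=r-j\sin\phi,\qquad b=r+j\sin\phi .
\]
Here \(a\ge0\) because \(j\le1\), and \(b\le1\) because \(j\ge2\sin\phi\).
It remains to check \(2r\ge1+(1-j)W\).  If \(j=1/2\), then
\(2r\ge\sqrt3>1+W/2\).  If \(j=2\sin\phi\), then \(2r=1+(1-j)(1+j)\) and
\(1+j\ge3/2>W\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
The parallelogram is the intersection of two strips of widths \(1\) and
\(W\).  Reflecting it does not change \(\E\), so we may assume that a path
escapes exactly when, for every \(\phi\),
\begin{equation}\label{eq:alternative}
 w(\phi)\ge1\qquad\text{or}\qquad w(\phi+\theta)\ge W .
\end{equation}

\smallskip\noindent\emph{Lower bounds.}
By Theorem~\ref{thm:main} it suffices to consider a convex escape path with
\(L<\zeta\).  We claim that
\begin{equation}\label{eq:two-strips}
 L\ge\lambda+\mu W\quad\text{whenever}\quad
 \lambda,\mu\in[0,1],\quad\lambda^2+\mu^2-2\lambda\mu\cos\theta\le1 .
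\end{equation}
Some width is less than \(1\), so by \eqref{eq:alternative} another is at
least \(W\).  If \(w(\pi/2)\ge1\), then Lemma~\ref{lem:tall} and
\(\zeta<12/5\) give \(L\ge1+W\), which implies the claim.

If \(w(\pi/2)<1\), the first alternative in \eqref{eq:alternative} fails at
\(\phi=\pi/2\) and the second fails at \(\phi=\pi/2-\theta\).  Both are
closed conditions, so both hold at some intermediate \(\phi\).  The vectors
\(u=u_\phi\) and \(v=u_{\phi+\theta-\pi}\) lie in the closed right
half-plane, and \(u\cdot v=-\cos\theta\).  Hence
\(\lambda(e\cdot u)_++\mu(e\cdot v)_+\le1\) for every unit vector \(e\), and
Lemma~\ref{lem:width} gives \eqref{eq:two-strips}.

For \(\theta\le\pi/3\), take \(\lambda=\mu=1\).  This contradicts \(L<\zeta\)
when \(W\ge\zeta-1\).  For \(\theta\ge\pi/3\), the choice
\((\lambda,\mu)=(2\cos\theta,1)\) gives \(L\ge W+2\cos\theta\).  Finally, let
\(d\) be the length of the long diagonal and take
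\[
 \lambda=\frac{1+W\cos\theta}{d\sin^2\theta}\le
 \mu=\frac{W+\cos\theta}{d\sin^2\theta}.
\]
The quadratic condition holds with equality, and \(\lambda+\mu W=d\).  The
condition \(\mu\le1\) reduces to \(W\cos\theta+\cos2\theta\le0\).

\smallskip\noindent\emph{Attainment.}
The long diagonal and Zalgaller's caliper always escape.  It remains to treat
\(\pi/3\le\theta<\pi/2\) with \(W<\zeta\) and
\(b=W+\cos2\theta/\cos\theta>0\).  Consider the hook with vertices
\[
 0,\qquad M=\sec\theta\,u_{-\theta},\qquad B=M+b\,u_{\theta-\pi}.
\]
Its length is \(\sec\theta+b=W+2\cos\theta\).  For \(-2\theta\le\phi\le0\) we
have \(w(\phi)\ge M\cdot u_\phi\ge1\).  Also \(B\cdot u_{\theta-\pi}=W\), and
\[
 B\cdot u_{-\theta}-W=2\cos\theta\,(2\sin^2\theta-W\cos\theta)\ge0
\]
because \(W<3\).  So \(B\cdot u_\omega\ge W\) for all
\(\omega\in[\theta-\pi,-\theta]\).  This gives \(w(\phi+\theta)\ge W\) for
\(0\le\phi\le\pi-2\theta\).  Since \(w\) has period \(\pi\),
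\eqref{eq:alternative} holds for all \(\phi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(3)]
Let \(X\) be the hexagon \(|y|\le1/2\), \(|x|+|y|\le\zeta/2\).  The stadium
contains a copy of \(\min\{1,D/\zeta\}X\), and its escape length is at most
\(\min\{\zeta,D\}\).  By Corollary~\ref{cor:test} it is enough to place in
\(X\) every upright convex arc with \(L<\zeta\).

The hexagon contains a \((\zeta-1)\times1\) rectangle.  If the height
\(H=w(\pi/2)\) is at least \(1\), then all widths are less than \(\zeta-1\)
by Lemma~\ref{lem:tall}.  One width is less than \(1\), so the arc fits in
the rectangle.  It also fits there if \(H<1\) and \(c\le\zeta-1\).

Otherwise put \(e=\zeta-c\in(0,1)\), and place the endpoints at
\((\pm c/2,-e/2)\), with the arc above them.  For a point \((x,y)\) of the
arc, its distances to the endpoints give
\[
 \zeta>(y+e/2)+(|x|+c/2),
\]
that is, \(|x|+y<\zeta/2\).  Also \(|x|-y\le(c+e)/2=\zeta/2\) and
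\(y>-1/2\).  Finally \(4H^2\le\zeta^2-c^2=2\zeta e-e^2\le(1+e)^2\), the last
step because \((\zeta-1)^2<2\).  Thus \(y\le1/2\), and the arc lies in \(X\).
\end{proof}

\appendix

\section{Forests that force many inflections}\label{sec:many}

We prove Theorem~\ref{thm:many} by adding small caps to a circular sector.
Each pair of caps forces an oscillation at its own scale.  Put \(N=3n\) and
\(Q=10^6N\).  For \(\eps>0\) and \(1\le j\le N\), put
\[
 \tau_j=Q^{-j},\qquad\delta_j=\eps Q^j,\qquad x_j=\eps Q^{2j},\qquad
 \eta=600N\eps,\qquad L=1+\eta .
\]
Thus \(\tau_jx_j=\delta_j\), \(\delta_j^2=\eps x_j\) and
\(\delta_j\ge208\eta\).  Throughout, \(\eps\) is sufficiently small in terms
of \(n\).

Let \(V\) be a closed wedge of angle \(\pi/3\) with apex at the origin \(O\).
Let \(P_j^+\) and \(P_j^-\) be the points of \(V\) at distance \(1+\delta_j\)
from \(O\) whose rays make the angle \(\arctan\tau_j\) with its first and
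second side, respectively.  Let \(G\) be the convex hull of the unit disk and
these \(2N\) points.  It consists of the disk and \(2N\) disjoint small caps.
The forest is \(K=V\cap G\), which is symmetric about the bisector of \(V\).

\begin{lemma}[a short escape path]\label{lem:short}
We have \(\E(K)<L\).
\end{lemma}

\begin{proof}
Start at \(A=(0,0)\) and visit \((x_j,6\delta_j)\) and \((2x_j,-6\delta_j)\)
for \(j=1,\dots,N\).  Then visit the mirror images of these points in the
line \(x=1/2\), in reverse order, and end at \(B=(1,0)\).  Each of the \(4N\)
nonhorizontal segments has \(|\Delta y|\le12\delta_j\) and
\(\Delta x\ge x_j/2\) for some \(j\).  Its length exceeds \(\Delta x\) by at
most \((\Delta y)^2/(2\Delta x)\le144\eps\).  The path is therefore shorter
than \(L\).

Suppose a placement lies in \(\inte K\), and keep the names \(A,B\) for its
endpoints.  The unit sector in \(V\) has diameter \(1\), so one endpoint has
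norm at least \(1\).  By the symmetry of the path we may call it \(B\).  It
lies in the cap at some \(P=P_j^\pm\), so \(|B|\le1+\delta_j\).

As \(\eps\to0\), this cap shrinks to an interior point of the circular side
of the sector.  The only point of the sector at distance at least \(1\) from
that point is \(O\).  Hence \(|A|\to0\), and the direction of \(B-A\) tends
to that of \(P\), uniformly over such placements.  Since the angle \(AOB\) is
at most \(\pi/3\) and \(|A|\) is small,
\[
 1\le|B|^2-|A||B|+|A|^2\le(|B|-|A|/3)^2 .
\]
Thus \(|A|\le3\delta_j\).

Let \(\vartheta\) be the angle between \(B-A\) and the side of \(V\) nearer
to \(P\).  For small \(\eps\) we have \(\tan\vartheta\le1.1\tau_j\) and
\(\cos\vartheta\ge0.9\).  One of the two vertices of index \(j\) near \(A\)
is displaced toward that side.  Its signed height above the side is at most
\[
 3\delta_j+(2x_j\tan\vartheta-6\delta_j)\cos\vartheta
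 \le(3-3.8\cdot0.9)\,\delta_j<0 .
\]
This vertex lies outside \(V\), a contradiction.
\end{proof}

\begin{lemma}[near straightness]\label{lem:straight}
Let \(\Omega\) be the \(60^\circ\) rhombus with long diagonal from \((0,0)\)
to \((L,0)\).  Every escape path for \(K\) shorter than \(L\) has, after
reversal if necessary, a placement \((x(t),y(t))\) in \(\Omega\) with
\[
 |x(t)-t|\le19\eta,\qquad|y(t)|\le7\eta+\sqrt{24\eta t}.
\]
\end{lemma}

\begin{proof}
A placement in \(\Omega\) exists by the Gerriets--Poole theorem, which is the
case \(\theta=\pi/3\), \(W=1\) of Theorem~\ref{thm:exact}(2).  Points of
\(\Omega\) with \(x\le1-\eta\) have squared norm at most
\[
 \max\{L^2/3,\ (1-\eta)^2+4\eta^2/3\}<1 .
\]
If the whole path had \(x\le1-\eta\), we could align the left corner of
\(\Omega\) with \(V\) and shift the path slightly along the bisector into
\(\inte K\).  So some point has \(x\ge1-\eta=L-2\eta\).  By the half-turn of
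\(\Omega\), another has \(x\le2\eta\).

Orient the path so that the latter point comes first.  Between the two points
\(\int(1-x')\le4\eta\), and the rest of the path has length at most
\(4\eta\).  Hence \(\int(1-x')\le12\eta\) over the whole path, and the
initial point has norm at most \(7\eta\).  The first estimate follows.  The
second follows from \(y'^2\le2(1-x')\) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put a shortest escape path in the position of Lemma~\ref{lem:straight}, and
fix \(P=P_j^\pm\).  Move \(\Omega\), together with the path and its
coordinates, so that its long diagonal is parallel to \(OP\) and its left
corner lies on the bisector of \(V\) at distance \(\delta_j/2\) from \(O\).

Three corners of \(\Omega\) lie in the open unit disk.  The fourth is at
distance \(\delta_j/2\) from \(LP/|P|\).  About that point \(G\) contains a
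disk of radius \((\delta_j-\eta)/(1+\delta_j)>\delta_j/2\).  Hence
\(\Omega\subset\inte G\).  Both edges at the left corner point away from the
side of \(V\) farther from \(P\), so \(\Omega\) misses the line of that side.

Since the path escapes, it must reach the line of the nearer side or lie
beyond it.  The left corner has height \(\delta_j/4\) above this line.  So at
some time \(t\),
\[
 |y(t)|\ge\tau_jx(t)+\delta_j/4>0,
\]
and the two choices of \(P\) give opposite signs of \(y(t)\).  By
Lemma~\ref{lem:straight} and \(\delta_j\ge208\eta\),
\[
 \tau_jt+\delta_j/8\le\sqrt{24\eta t}.
\]
Dropping each term on the left in turn gives
\[
 \frac{x_j}Q<\frac{\delta_j^2}{1536\,\eta}\le t\le\frac{24\eta}{\tau_j^2}<Qx_j .
\]
These \(N\) time intervals are disjoint, and \(y\) takes both signs in each.
The path therefore has \(3n+1\) successive points lying alternately on the
two sides of the line \(y=0\).  A convex arc contains at most three such
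points, so \(n\) convex arcs cannot contain them all.
\end{proof}

\section{Exact data and scope}\label{sec:data}

\subsection{The caliper parameters}

\begin{lemma}\label{lem:parameters}
The solutions of \eqref{eq:caliper} form a continuous arc with \(\psi=0\) at
one end and \(\delta=0\) at the other.  All of them satisfy
\(\alpha\le\beta\).
\end{lemma}

\begin{proof}
The right side of the second equation is
\[
 \cos2\psi-\sin2\psi\tan\frac\delta2
 =\frac{\cos(2\psi+\delta/2)}{\cos(\delta/2)}\in[0,1].
\]
Let \(\Phi(\psi,\delta)\) be the sum of the squares of the two right sides.
Along each ray from the origin in the quadrant \(\psi,\delta\ge0\), it
decreases strictly from \(+\infty\) to a value at most \(3\) on the line
\(\psi+\delta=\pi/4\).  So each ray contains exactly one point with
\(\Phi=4\), and this point depends continuously on the ray.  It determines
\(\alpha\in[0,\pi/6]\).  Finally \(\psi+\delta\le\pi/4\) gives
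\(\delta/2\le\beta\), so the second equation gives
\(\sin\alpha\le\sin\beta\).
\end{proof}

At \(\delta=0\) the equations read \(2\cos\alpha=\cot\psi\) and
\(2\sin\alpha=\cos2\psi\).  Their solution is \(\alpha=0.2900\ldots\),
\(\psi=0.4809\ldots\), and \eqref{eq:caliper-data} gives \(\zeta\).

\subsection{What is proved, and what remains}

No step relies on machine computation.  Apart from textbook convexity, the
only imported fact is the known value of \(\zeta\), which is used through
\(\zeta<12/5\).

Theorem~\ref{thm:main} applies to every centrally symmetric forest, but it
does not by itself identify the best convex arc.  We have not determined that
arc for ellipses with \(D>5/2\), and we do not claim that the triangular path
stops being optimal at \(5/2\).  Parallelograms with both \(\theta<\pi/3\)
and \(W<\zeta-1\) also remain unsolved.  Finally, the rearrangement depends
on the time at which a path is stopped.  It therefore does not show that the
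expected escape time is minimized by a convex path, and the exact minimum for
the strip is not determined here.

\end{document}
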